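\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\sss{\subsubsection}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathbb{L}}
\newcommand\TT{\mathbb{T}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
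\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\frX{\mathfrak{X}}
\newcommand\frM{\mathfrak{M}}
\newcommand\frS{\mathfrak{S}}
\newcommand\Bun{\textup{Bun}}
\newcommand\Loc{\textup{Loc}}
\newcommand\Lis{\textup{Lis}}
\newcommand\Mod{\textup{Mod}}
\newcommand\Coh{\textup{Coh}}
\newcommand\Rep{\textup{Rep}}
\newcommand\Hom{\textup{Hom}}
\newcommand\End{\textup{End}}
\newcommand\Fun{\textup{Fun}}
\newcommand\Vect{\textup{Vect}}
\newcommand\Pic{\textup{Pic}}
\newcommand\Wh{\textup{Wh}}
\newcommand\id{\textup{id}}
\newcommand\Sh{\mathit{Sh}}
\newcommand\xcoch{\mathbb{X}_*}
\newcommand\wt{\widetilde}
\newcommand\ot{\otimes}
\newcommand\isom{\stackrel{\sim}{\to}}

\title[Mapping class group symmetry]{Mapping class group symmetry of the Betti Geometric Langlands equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group acts on both sides of the Betti geometric Langlands equivalence, and the two actions have been expected to agree. In genus at least two, we show that a Hecke-linear equivalence intertwining them exists if and only if $G$ has a cocharacter on which every simple root takes the value $1$. Thus the expectation holds for $GL_n$ and for adjoint groups, and fails for $SL_2$. For every $G$, we show that the Whittaker normalized equivalence commutes with parallel transport over the moduli of spin curves.
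\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Betti geometric Langlands equivalence was conjectured by Ben-Zvi and Nadler \cite{BN} and proved in \cite{GLC}. Its spectral side is built from a topological surface, so it has an evident action of the mapping class group. Its automorphic side is built from an algebraic curve. A mapping class group action on that side was proposed by Nadler and Yun \cite{NY2,NY3}, and was recently constructed by F{\ae}rgeman and Kj{\ae}rsgaard \cite{FK} without using the equivalence. In \cite[\S1.3]{NY3} the two actions are expected to match. This paper determines when they do.

\subsection{The problem and its answer}
All varieties are complex, all sheaves are complexes of $\CC$-vector spaces in the analytic topology, and categories are stable $\infty$-categories where appropriate. Curves are smooth, projective and connected, of genus $g\ge2$.

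Fix a connected reductive group $G$, with center $Z$ and dual group $G^\vee$, and a Borel subgroup $B=TN$. Let $2\rho^\vee$ be the sum of the positive coroots. For a curve $X$, set
\[
\cA(X)=\Sh_{\cN}(\Bun_G(X)),\qquad
\cB(X)=\textup{IndCoh}_{\cN}(\Loc_{G^\vee}(X)).
\]
Both are modules for $\cQ(X)=\textup{QCoh}(\Loc_{G^\vee}(X))$. On $\cA(X)$ this is the spectral action by Hecke functors \cite{NY1}. Both also carry an action of the mapping class group $\Mod(X)$, recalled in \S\ref{sss:mcg}.

\begin{defn}
A {\em Langlands equivalence} is a $\cQ(X)$-linear equivalence $\cA(X)\isom\cB(X)$. A {\em twisting element} is a cocharacter $\lambda\in\xcoch(T)$ such that $\langle\alpha,\lambda\rangle=1$ for every simple root $\alpha$.
\end{defn}

The second term is borrowed from Buzzard and Gee \cite{BG}, who use it for the dual notion. Our main result is the following.

\begin{theorem}[See \S\ref{ss:main proof}]\label{th:main}
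\leavevmode
\begin{enumerate}
\item If $G$ has a twisting element, there is a Langlands equivalence which is $\Mod(X)$-equivariant, with all higher coherences.
\item If $G$ has no twisting element, then for every Langlands equivalence $\LL$ there is a mapping class $\phi$ such that the functors $\LL\circ\phi$ and $\phi\circ\LL$ are not isomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}
Put $\epsilon=(2\rho^\vee)(-1)\in Z$. For a central cocharacter $\zeta$, the sum $2\rho^\vee+\zeta$ is divisible by $2$ exactly when $\zeta(-1)=\epsilon$. Hence a twisting element exists if and only if $\epsilon\in Z^\circ$. Case (1) includes all groups with connected center, and $SL_{2n+1}$. Case (2) includes $SL_{2n}$, $Sp_{2n}$ and the simply connected group of type $E_7$.
\end{remark}

\subsection{The equivalence in families}
A spin structure $\kappa$ on $X$ determines a Whittaker functional on $\cA(X)$. This singles out a Langlands equivalence $\LL_\kappa$, under which the functional becomes global sections. The next result holds for every $G$.

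\begin{theorem}[See Theorem \ref{th:family}, Propositions \ref{p:formula} and \ref{p:sign}]\label{th:intro family}
The equivalences $\LL_\kappa$ form an equivalence of local systems of categories over the moduli stack of spin curves. For $\phi\in\Mod(X)$ we have
\[
\LL_\kappa\circ\phi\simeq\cL_\eta\ot(\phi\circ\LL_\kappa),
\qquad \eta=\phi\kappa\ot\kappa^{-1}\in H^1(X,\mu_2),
\]
where $\cL_\eta$ is a line bundle on $\Loc_{G^\vee}(X)$ with trivial square. If $G$ has no twisting element, then $\cL_\eta$ is nontrivial for every nontrivial $\eta$.
\end{theorem}

The existence of the equivalence in families is a short deduction from three earlier results: the equivalence for a single curve \cite{GLC}, the Hecke stability of the universal nilpotent cone \cite{NY2}, and the local constancy of the automorphic category and of the Whittaker functional \cite{FK}. The last of these is the work closest to ours. As consequences, Hecke eigensheaves extend along isomonodromic deformations, and $\Mod(X)$ acts faithfully on $\cA(X)$ when $g\ge3$ and $G$ is not a torus (\S\ref{ss:cons}).

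\subsection{The obstruction}
It is well known that the Whittaker normalization uses a spin structure; see \cite[Appendix C]{BZSV}. That alone does not give Theorem \ref{th:main}(2), since one could try to cancel the dependence on $\kappa$ by changing the normalization. For $GL_2$ this is indeed possible. We rule it out in three steps.
\begin{itemize}
\item Every $\cQ(X)$-linear autoequivalence of $\cB(X)$ takes $\cO$ to an invertible object $\cM$.
\item Restriction to the local systems fixed by a Coxeter element attaches to $\cM$ a {\em character} of $H^1(X,\ZZ)$. We compute this character for $\cL_\eta$.
\item An equivariant equivalence would give a character whose product with the {\em quadratic form} of $\kappa$ is invariant under $Sp_{2g}(\ZZ)$. There is no such character.
\end{itemize}
In the de Rham setting, the correspondence between translation by $Z$-bundles and spectral line bundles appears in part V of \cite{GLC}. We prove directly the Betti statement that we need.


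\section{Automorphic sheaves in families}\label{s:recall}

In this section we state the results that we use from the literature, and put those of \cite{FK} in the form that we need.

\subsection{Nilpotent sheaves and the Whittaker functional}

\sss{Test manifolds}
Let $\frX\to S$ be a family of curves over a smooth Deligne-Mumford stack. A {\em test manifold} is a real analytic manifold $M$ with a real analytic map to $S$. Write $\frX_M\to M$ and $\Pi:\Bun_{G,M}\to M$ for the base changes of $\frX$ and of its relative moduli of $G$-bundles. Let $\cU_S$ be the category of contractible test manifolds. Its morphisms are real analytic maps together with an isomorphism between the two resulting maps to $S$.

\sss{The universal nilpotent cone}\label{sss:NY}
A covector of $\Bun_{G,M}$ belongs to the universal nilpotent cone $\wt\cN$ if its pullback vanishes at some point of $\Bun_{B,M}$ lying over its base point. Let $\cA(M)=\cA_G(M)$ be the category of sheaves on $\Bun_{G,M}$ with singular support in $\wt\cN$. We use the following results of \cite[\S4]{NY2}; see also \cite{NY3}.
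\begin{enumerate}
\item[(N1)] The cone $\wt\cN$ is a closed conic Lagrangian, and it is non-characteristic for $\Pi$. When $M$ is a point, it is the global nilpotent cone. For a map $u:M'\to M$ of test manifolds, $u^*$ takes $\cA(M)$ to $\cA(M')$.
\item[(N2)] Spherical Hecke functors along a section of $\frX\to S$ preserve $\cA(M)$.
\end{enumerate}

\sss{Whittaker data}\label{sss:Wh}
A {\em Whittaker datum} is a $T$-bundle $\cE$ on $\frX$ together with an isomorphism $\alpha(\cE)\simeq\omega_{\frX/S}$ for each simple root $\alpha$. A spin structure $\kappa$ gives the datum $(2\rho^\vee)(\kappa)$, and a twisting element $\lambda$ gives the datum $\lambda(\omega_{\frX/S})$.

Let $\Bun^{\cE}_{N,M}$ classify $B$-bundles whose induced $T$-bundle is identified with $\cE$. It has maps
\[
i:\Bun^{\cE}_{N,M}\to\Bun_{G,M},\qquad f:\Bun^{\cE}_{N,M}\to\CC,
\]
where $f$ is the sum over the simple roots of the extension classes in $H^1(\omega)=\CC$. Set $K_M=i_!\CC_{\{\operatorname{Re}f\ge0\}}$. For $\cF\in\cA(M)$, define
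\[
\underline{\Wh}_M(\cF)=\Pi_*\underline{\Hom}(K_M,\cF),\qquad
\Wh_M(\cF)=\Hom(K_M,\cF).
\]
The sheaf $(f,\Pi i)_*i^!\cF$ on $\CC\times M$ is monodromic, and $\underline{\Wh}_M(\cF)$ is its sheaf of vanishing cycles along $\{0\}\times M$. So up to a shift this is the Whittaker coefficient of \cite{NT,GLC,FK}.

Two Whittaker data differ by a $Z$-bundle on $\frX$. Translation by this bundle is an automorphism of the map $\Bun_{B,M}\to\Bun_{G,M}$, and therefore preserves $\wt\cN$. It commutes with Hecke functors and carries one Whittaker functional to the other.

\subsection{Local constancy}

\begin{theorem}[{\cite[\S1.2 and \S1.5]{FK}}]\label{th:FK}
Suppose that $[G,G]$ is simply connected and that the Whittaker datum comes from a spin structure.
\begin{enumerate}
\item For $U\in\cU_S$ and $s\in U$, restriction $\cA(U)\to\cA(\frX_s)$ is an equivalence.
\item For $\cF\in\cA(M)$, the sheaf $\underline{\Wh}_M(\cF)$ is locally constant.
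\end{enumerate}
\end{theorem}

The hypothesis on $[G,G]$ is a standing convention in \cite{FK}. We need to remove it.

\begin{lemma}\label{l:all G}
Theorem \ref{th:FK} holds for every $G$ and every Whittaker datum.
\end{lemma}
\begin{proof}
Choose a central extension $G'\to G$ by a torus $C$, with $[G',G']$ simply connected. The map $q:\Bun_{G',M}\to\Bun_{G,M}$ is smooth and surjective, because $H^2(\cO)$ and $H^2(\Gm)$ vanish on a curve. The terms of its \v{C}ech nerve are the moduli of bundles for the groups
\[
G_k=G'\times_G\cdots\times_GG'\simeq G'\times C^k,
\]
all of which have simply connected derived group. The preimage $B_k\subset G_k$ of $B$ is a Borel subgroup, and $\Bun_{B_k}=\Bun_B\times_{\Bun_G}\Bun_{G_k}$. Hence the cone $\wt\cN$ for $G_k$ is the pullback of the cone for $G$. Smooth descent gives $\cA_G(M)\simeq\lim_k\cA_{G_k}(M)$, compatibly with pullback in $M$. This proves (1).

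Assertion (2) is local on $M$. After an \'etale base change on $S$ and a translation as in \S\ref{sss:Wh}, we may assume that the datum is $(2\rho^\vee)(\kappa)$. This datum lifts to $G'$, and the functor $\underline{\Wh}_M$ for $G$ is that for $G'$ precomposed with $q^!$.
\end{proof}

The sheaves $K_M$ are compatible with $*$-pullback in $M$. So a map $u:M'\to M$ gives a natural transformation $\Wh_M\to\Wh_{M'}\circ u^*$, and these transformations are coherently compatible with composition.

\begin{lemma}\label{l:transport}
For every morphism $u:U'\to U$ in $\cU_S$, the functor $u^*:\cA(U)\to\cA(U')$ is an equivalence, and $\Wh_U\to\Wh_{U'}\circ u^*$ is an isomorphism.
\end{lemma}
\begin{proof}
By restricting further to a point of $U'$, we reduce to the case $U'=\{s\}$. The first claim is then contained in Lemma \ref{l:all G}. The map in the second claim factors as
\[
\Gamma(U,\underline{\Wh}_U\cF)\to u^*\underline{\Wh}_U\cF\to\Wh_s(u^*\cF).
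\]
The first arrow is invertible because $\underline{\Wh}_U\cF$ is locally constant and $U$ is contractible. For the second, the map $u^*(-)\ot u^!\CC\to u^!(-)$ is invertible on $\underline{\Wh}_U\cF$, and it is invertible on $\cF$ by (N1) and \cite[Proposition 5.4.13]{KS}. So after tensoring with the shifted line $u^!\CC$, the second arrow becomes the map $u^!\underline{\Wh}_U\cF\to\Wh_s(u^!\cF)$. This is an isomorphism for any sheaf, by base change and the identity $u^!\underline{\Hom}(K,\cF)\simeq\underline{\Hom}(u^*K,u^!\cF)$.
\end{proof}

\subsection{The spectral side}

\sss{Spectral categories}
Let $\Sigma$ be a space with the homotopy type of a closed oriented surface. The derived stack $\Loc(\Sigma)=\Loc_{G^\vee}(\Sigma)$ is quasi-smooth. Let $\cQ(\Sigma)$ be its category of quasi-coherent sheaves, and let $\Coh_{\cN}(\Sigma)\subset\cQ(\Sigma)$ be the full subcategory of coherent complexes with nilpotent singular support \cite{AG}. This subcategory contains the perfect complexes and is stable under tensoring with them. Its ind-completion is $\cB(\Sigma)$, and the inclusion extends to a functor $\Psi:\cB(\Sigma)\to\cQ(\Sigma)$. All of this is functorial for homotopy equivalences.

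The monoidal category $\cQ=\cQ(\Sigma)$ is rigid. By \cite[Ch.~1, \S9]{GR}, left adjoints of continuous $\cQ$-linear functors are $\cQ$-linear. Moreover, for a $\cQ$-module $\cC$, composition with global sections is an equivalence on continuous functors
\begin{equation}\label{eq:rigid}
\Fun_{\cQ}(\cC,\cQ)\isom\Fun(\cC,\Vect).
\end{equation}

\sss{Hecke data}\label{sss:Hecke data}
Write $\Lis(Y)$ for the category of locally constant complexes on $Y$. An action of $\cQ(\Sigma)$ on a presentable category $\cC$ is the same as a collection of monoidal functors
\begin{equation}\label{eq:Hecke}
\Rep(G^\vee)^{\ot I}\to\End(\cC)\ot\Lis(\Sigma^I),
\end{equation}
natural in the finite set $I$; see \cite{NY1} and \cite[\S1]{GKRV}. This correspondence comes from the identification $\cQ(\Sigma)\simeq\Rep(G^\vee)^{\ot\Sigma}$, so it is functorial for equivalences of pairs $(\Sigma,\cC)$. Applied to the Hecke functors on $\cA(X)$, it defines the spectral action, which we denote by $\star$.

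\begin{theorem}[\cite{GLC}]\label{th:GLC}
For a curve $X$ with a Whittaker datum $\cE$, there is a Langlands equivalence $\LL_{\cE}:\cA(X)\isom\cB(X)$ such that $\Gamma\circ\Psi\circ\LL_{\cE}\simeq\Wh$.
\end{theorem}

The Betti functor is constructed in \S3 of part I of \cite{GLC}. It is written there for half-twisted sheaves and the datum $(2\rho^\vee)(\kappa)$. The choice of $\kappa$ trivializes the half-twist, and other data are obtained by translation. Changing conventions by a shift or by the Chevalley involution does not affect the statement.


\section{The equivalence in families}

In this section we assemble the equivalences of Theorem \ref{th:GLC} as the curve moves. By a {\em local system} on $S$ we mean a functor on $\cU_S$ which inverts every morphism. Such a functor is defined on the groupoid completion of $\cU_S$, so its variance plays no role. The assignment $U\mapsto\cA(U)$ is a local system by Lemma \ref{l:transport}. The assignments $U\mapsto\cQ(\frX_U)$ and $U\mapsto\cB(\frX_U)$ are local systems because $\frX_U\to U$ is a topological fiber bundle.

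\subsection{The spectral action}

\begin{lemma}\label{l:Kunneth}
Let $U\in\cU_S$, and let $M\to U$ be a map of test manifolds. Then pullback and tensor product give an equivalence $\cA(U)\ot\Lis(M)\isom\cA(M)$.
\end{lemma}
\begin{proof}
The left side is the category of functors from the homotopy type of $M$ to $\cA(U)$. Thus both sides satisfy descent for open covers of $M$. Using a cover whose nonempty finite intersections are contractible, we reduce to the case that $M$ is contractible. This case is Lemma \ref{l:transport}.
\end{proof}

\begin{prop}\label{p:action}
The local system $U\mapsto\cA(U)$ is a module over the local system $U\mapsto\cQ(\frX_U)$. When $U$ is a point, the module structure is the spectral action.
\end{prop}
\begin{proof}
For a finite set $I$, let $M_I$ be the $I$th fiber power of $\frX_U$ over $U$. The Satake sheaves on the Beilinson-Drinfeld Hecke stack define a $\Lis(M_I)$-linear action of $\Rep(G^\vee)^{\ot I}$ on $\Sh(\Bun_{G,M_I})$. Here we use geometric Satake with its usual sign convention for the commutativity constraint; it requires no choice on the curve. The actions are natural in $I$ by fusion. They are natural in $U$ by proper base change, since the Hecke stacks and their kernels are pulled back from the algebraic fiber powers of $\frX$ over $S$.

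An external product of representations acts by a composition of Hecke functors along the tautological sections. By (N2), the action therefore preserves $\cA(M_I)$. Lemma \ref{l:Kunneth} converts it into a monoidal functor
\[
\Rep(G^\vee)^{\ot I}\to\End(\cA(U))\ot\Lis(M_I).
\]
Since $U$ is contractible, the inclusion $M_I\subset(\frX_U)^I$ is a homotopy equivalence. We have obtained data \eqref{eq:Hecke} for the pair $(\frX_U,\cA(U))$, naturally in $U$. Now apply \S\ref{sss:Hecke data}.
\end{proof}

\subsection{Construction of the equivalence}

\begin{theorem}\label{th:family}
Let $\frX\to S$ be a family of curves with a Whittaker datum $\cE$. There is an equivalence of local systems of $\cQ(\frX_U)$-modules
\[
\LL_U:\cA(U)\isom\cB(\frX_U),\qquad U\in\cU_S,
\]
together with an isomorphism $\Gamma\circ\Psi\circ\LL_U\simeq\Wh_U$ natural in $U$. This pair is unique up to contractible choice. Over each point it recovers $\LL_{\cE}$.
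\end{theorem}
\begin{proof}
By Lemma \ref{l:transport}, the functors $\Wh_U$ form a map from $\cA$ to the constant local system $\Vect$. By Proposition \ref{p:action} and \eqref{eq:rigid}, this map lifts uniquely to a map of local systems of modules
\[
\Lambda_U:\cA(U)\to\cQ(\frX_U).
\]
When $U$ is a point, the uniqueness in \eqref{eq:rigid} gives $\Lambda_U\simeq\Psi\circ\LL_{\cE}$. In that case, by Theorem \ref{th:GLC}, the category $\cA(U)$ is compactly generated, and $\Lambda_U$ maps its compact objects fully faithfully onto $\Coh_{\cN}(\frX_U)$. Every $U$ receives a map from a point, and all transition functors are equivalences. So the same properties hold for every $U$.

The categories $\Coh_{\cN}(\frX_U)$ form a local system of {\em full} subcategories of $\cQ(\frX_U)$. Factoring through them therefore requires no further coherence data. We obtain an equivalence of local systems $\cA(U)^c\isom\Coh_{\cN}(\frX_U)$, linear over perfect complexes. Let $\LL_U$ be its ind-completion. Conversely, any $\LL_U$ as in the statement preserves compact objects, so it is recovered in this way from $\Psi\circ\LL_U\simeq\Lambda_U$. This proves uniqueness.
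\end{proof}

\sss{Mapping classes}\label{sss:mcg}
Let $\cT$ be the Teichm\"uller space of $X$. It is a contractible test manifold for the moduli stack $\frM_g$, and its automorphism group in $\cU_{\frM_g}$ is $\Mod(X)$. Hence $\Mod(X)$ acts on $\cA(\cT)\simeq\cA(X)$. This is the action considered in \cite{NY3,FK}. The group also acts on the space $\frX_{\cT}\simeq X$, and this gives the usual action on $\cB(X)$.

Let $\frS_g$ be the moduli stack of spin curves. A spin structure $\kappa$ on $X$ extends over $\cT$ and defines an object $\cT_\kappa\in\cU_{\frS_g}$. A mapping class $\phi$ lifts to a morphism $\cT_\kappa\to\cT_{\phi\kappa}$. Write $\LL_\kappa$ for the equivalence attached to $(2\rho^\vee)(\kappa)$. Theorem \ref{th:family} for $S=\frS_g$ gives
\begin{equation}\label{eq:transport}
\LL_{\phi\kappa}\circ\phi\simeq\phi\circ\LL_\kappa .
\end{equation}


\section{Changing the spin structure}

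In this section we fix $X$ and a spin structure $\kappa$, and compare $\LL_\kappa$ with the equivalences given by the other spin structures. We omit $X$ from the notation.

\subsection{Linear autoequivalences}

\begin{lemma}\label{l:invertible}
If $a$ is a $\cQ$-linear autoequivalence of $\cB$, then $a(\cO)$ is an invertible perfect complex.
\end{lemma}
\begin{proof}
The object $\cM=a(\cO)$ is compact, hence coherent. Since $a$ preserves inner Homs with values in $\cQ$, we have $\underline{\Hom}(\cM,\cM)\simeq\cO$. On a smooth affine chart of the quasi-smooth stack $\Loc$, the self-extensions of $\cM$ therefore lie in finitely many degrees. The degree two operators which define singular support must then act nilpotently. So $\cM$ has zero singular support, and it is perfect by \cite[Theorem 4.2.6]{AG}. Finally $\cM\ot\cM^\vee\simeq\underline{\Hom}(\cM,\cM)\simeq\cO$.
\end{proof}

\sss{The line bundles $\cL_\eta$}
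Put $P_\kappa=\LL_\kappa^{-1}(\cO)$. This object corepresents the Whittaker functional of $\kappa$, and the functor $Q\mapsto Q\star P_\kappa$ from $\cQ$ to $\cA$ is fully faithful.

A $\mu_2$-bundle $\eta$ on $X$ induces a $Z$-bundle through the homomorphism $-1\mapsto\epsilon$. Translation by this bundle is a $\cQ$-linear involution $t_\eta$ of $\cA$. It carries the Whittaker datum of $\kappa$ to that of $\kappa\ot\eta$, so $t_\eta P_\kappa\simeq P_{\kappa\ot\eta}$. By Lemma \ref{l:invertible}, there is an invertible object $\cL_\eta\in\cQ$ such that
\begin{equation}\label{eq:L}
P_{\kappa\ot\eta}\simeq t_\eta P_\kappa\simeq\cL_\eta\star P_\kappa .
\end{equation}
The isomorphism $t_\eta^2\simeq\id$ gives an isomorphism $\iota:\cL_\eta^{\ot2}\isom\cO$. In particular, $\cL_\eta$ is a line bundle placed in degree zero.

\begin{prop}\label{p:formula}
For $\phi\in\Mod(X)$, put $\eta(\phi)=\phi\kappa\ot\kappa^{-1}$. Then
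\[
\LL_\kappa\circ\phi\simeq\cL_{\eta(\phi)}\ot(\phi\circ\LL_\kappa).
\]
\end{prop}
\begin{proof}
By \eqref{eq:L}, the Langlands equivalence $\cL_\eta^{-1}\ot\LL_\kappa$ takes $P_{\kappa\ot\eta}$ to $\cO$. By the uniqueness in Theorem \ref{th:family}, applied over a point, it is isomorphic to $\LL_{\kappa\ot\eta}$. Take $\eta=\eta(\phi)$ and use \eqref{eq:transport}.
\end{proof}

\subsection{An invariant of line bundles}\label{ss:invariant}
For the rest of this section, {\em assume that $G$ has no twisting element}. Fix a Coxeter element $w$ and a lift $\dot w\in G^\vee$. We regard elements of $\xcoch(T)$ as characters of $T^\vee$.

\begin{lemma}\label{l:b}
There is a $w$-fixed element $b\in T^\vee$ with $(w^{-1}\rho^\vee-\rho^\vee)(b)=-1$.
\end{lemma}
\begin{proof}
The character group of $(T^\vee)^w$ is $\xcoch(T)/(w^{-1}-1)\xcoch(T)$. The class of $w^{-1}\rho^\vee-\rho^\vee$ in this group is killed by $2$, because $2\rho^\vee\in\xcoch(T)$. If the class were zero, there would be $\lambda\in\xcoch(T)$ with $\lambda-\rho^\vee$ fixed by $w$. A vector fixed by a Coxeter element is annihilated by every root, so $\lambda$ would be a twisting element. Hence the class has order exactly $2$.
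\end{proof}

\sss{The character $m_{\cM}$}
Consider the algebraic torus $\TT=\Hom(H_1(X,\ZZ),T^\vee)$, whose character lattice is $H_1(X,\ZZ)\ot\xcoch(T)$. Let $\nu:\TT\to\Loc$ be the induction map. Conjugation by $\dot w$ gives an isomorphism $\nu\simeq\nu\circ w$.

For $x\in H^1(X,\ZZ)$, let $b^x\in\TT$ be the homomorphism $c\mapsto b^{x(c)}$. It is fixed by $w$, so $\dot w$ is an automorphism of the local system $\nu(b^x)$. For an invertible object $\cM\in\cQ$, let $s_{\cM}(x)\in\CC^\times$ be the scalar by which $\dot w$ acts on the fiber of $\cM$ at this point. Set
\[
m_{\cM}(x)=s_{\cM}(x)/s_{\cM}(0).
\]
It follows from the definition that
\begin{equation}\label{eq:m}
m_{\cM\ot\cM'}=m_{\cM}\,m_{\cM'},\qquad
m_{\phi\cM}(x)=m_{\cM}(\phi^{-1}x).
\end{equation}

\begin{lemma}\label{l:character}
The function $m_{\cM}:H^1(X,\ZZ)\to\CC^\times$ is a homomorphism.
\end{lemma}
\begin{proof}
The pullback $\nu^*\cM$ is a shifted line bundle on a torus, so it has a generator $e$. With respect to $e$ and $w^*e$, the isomorphism $\nu^*\cM\simeq w^*\nu^*\cM$ is a unit on $\TT$. The value of this unit at $b^x$ is $s_{\cM}(x)$. Every unit on an algebraic torus is a constant multiple of a character.
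\end{proof}

\subsection{Calculation for central translations}
Write $\eta\cdot x\in\ZZ/2$ for the intersection pairing. The goal of this subsection is the following.

\begin{prop}\label{p:sign}
We have $m_{\cL_\eta}(x)=(-1)^{\eta\cdot x}$.
\end{prop}

We will enlarge $G$ so that $t_\eta$ becomes the half-turn of a circle action. The monodromy of the full turn can then be read off from Hecke functors.

\sss{The enlarged group}\label{sss:tilde}
Let $\wt G=(G\times\Gm)/\langle(\epsilon,-1)\rangle$. We mark objects attached to $\wt G$ with a tilde. Let $z:\Gm\to\wt G$ be the central cocharacter given by the second factor, and let $d:\wt G\to\Gm$ be the character $(h,s)\mapsto s^2$. Then $G=\ker d$, and
\begin{equation}\label{eq:lattice}
\xcoch(\wt T)=\xcoch(T)\oplus\ZZ\lambda,\qquad
\lambda=\rho^\vee+z/2,\qquad
\langle d,\lambda\rangle=1,\quad\langle d,z\rangle=2.
\end{equation}
The dual surjection $\wt G^\vee\to G^\vee$ induces a map $p:\wt{\Loc}\to\Loc$. We may view $z$ as a character of $\wt G^\vee$. For $c\in H_1(X,\ZZ)$, let $\chi_c$ be the unit on $\wt{\Loc}$ obtained by applying $z$ to the monodromy along $c$.

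Let $J$ be the Jacobian, viewed as the group of degree zero line bundles trivialized at a base point. Choose $c\in H_1(X,\ZZ)=\pi_1(J)$ such that $\eta$ is the midpoint $c/2$ of the one-parameter subgroup $\RR/\ZZ\to J$ of class $c$. Then $x(c)\equiv\eta\cdot x$ modulo $2$.

\begin{lemma}\label{l:theta}
There is a trivialization $\theta:\cO\isom p^*\cL_\eta$ such that $(p^*\iota)(\theta\ot\theta)=\chi_c^{\pm1}$.
\end{lemma}
\begin{proof}
Let $j:\Bun_G\to\Bun_{\wt G}$ be the induction map. The group $J$ acts on $\Bun_{\wt G}$ through $z$. The resulting map $\Bun_G\times J\to\Bun_{\wt G}$ is smooth, and the nilpotent cone pulls back to $\cN\times0_J$. Hence $j^!$ defines a functor $\wt\cA\to\cA$ which agrees with $j^*$ up to a shift. This functor preserves limits and colimits. It commutes with the Hecke functors for $\Rep(G^\vee)$, because the corresponding Hecke correspondences for $G$ are pulled back from those for $\wt G$. It is therefore $\cQ$-linear, where $\cQ$ acts on $\wt\cA$ through $p^*$. So it has a $\cQ$-linear left adjoint $\ell:\cA\to\wt\cA$.

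Let $\wt P\in\wt\cA$ corepresent the Whittaker functional of $\kappa$ for $\wt G$. That functional is $\Wh\circ j^!$, so $\ell(P_\kappa)\simeq\wt P$. By linearity, $\ell(Q\star P_\kappa)\simeq p^*Q\star\wt P$, functorially in $Q\in\cQ$.

Let $\wt t$ be the involution of $\wt\cA$ given by $\eta\in J$. Since $z(-1)=\epsilon$, the map $j$ is equivariant for translation by $\eta$. Thus $\ell$ intertwines the $\cQ$-linear involutions $t_\eta$ and $\wt t$. Applying $\ell$ to \eqref{eq:L}, we find
\[
\wt t\,\wt P\simeq p^*\cL_\eta\star\wt P,
\]
and the isomorphism $\wt t^{\,2}\wt P\simeq\wt P$ is identified with $p^*\iota$.

Nilpotent sheaves on $\Bun_{\wt G}$ are locally constant under translation by line bundles, since a nilpotent Higgs field has no central component. Parallel transport along the first half of the circle $\RR/\ZZ\to J$ therefore gives an isomorphism $h:\wt P\isom\wt t\,\wt P$. By Theorem \ref{th:GLC} for $\wt G$, the functor $Q\mapsto Q\star\wt P$ is fully faithful on $\wt\cQ$. So $h$ comes from a trivialization $\theta$ of $p^*\cL_\eta$.

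The second half of the circle is the translate of the first by $\eta$, and transport along it is $\wt t(h)$. Since $\wt t$ is $\wt\cQ$-linear, the monodromy of $\wt P$ around the whole circle is $(p^*\iota)(\theta\ot\theta)$.

On the other hand, the Hecke functor for the character $z$ at a point $y\in X$ is translation by $\cO_X(\pm y)$, with a sign depending on conventions. The Abel-Jacobi map identifies $H_1(X,\ZZ)$ with the fundamental group of each component of the Picard stack. Hence the monodromy around our circle is, up to inversion, the monodromy of this invertible Hecke functor as $y$ moves along $c$. By the construction of the spectral action, the latter is $\chi_c$.
\end{proof}

\sss{Proof of Proposition \ref{p:sign}}
Let $\wt\TT=\Hom(H_1(X,\ZZ),\wt T^\vee)$, which surjects onto $\TT$. Choose a generator $e$ of $\nu^*\cL_\eta$. The unit $\iota(e\ot e)$ on $\TT$ is a constant times a character $\mu_0\in H_1(X,\ZZ)\ot\xcoch(T)$. The unit $\theta/e$ on $\wt\TT$ is a constant times a character $\mu\in H_1(X,\ZZ)\ot\xcoch(\wt T)$. In additive notation, Lemma \ref{l:theta} says
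\[
2\mu+\mu_0=\pm\,c\ot z.
\]
Pair this identity with $d$, which annihilates $\xcoch(T)$. Using \eqref{eq:lattice} we get $\langle d,\mu\rangle=\pm c$, that is,
\[
\mu=\pm\,c\ot\lambda+\mu_1,\qquad\mu_1\in H_1(X,\ZZ)\ot\xcoch(T).
\]

Lift $b$ to $\wt b\in\wt T^\vee$, and put $\tau=\wt b^{\,x}\in\wt\TT$. Both $\tau$ and $w\tau$ lie over $b^x$, so $\theta(\tau)$ and $\theta(w\tau)$ lie in the same fiber of $\cL_\eta$. A lift of $\dot w$ to $\wt G^\vee$ is an isomorphism between the local systems induced from $\tau$ and $w\tau$. Since $\theta$ is a section over the stack $\wt{\Loc}$, it follows that $\dot w\cdot\theta(\tau)=\theta(w\tau)$. The character $\mu_1$ factors through $\TT$ and so takes the same value at $\tau$ and $w\tau$. Therefore
\[
s_{\cL_\eta}(x)=\frac{\mu(w\tau)}{\mu(\tau)}
=\big((w^{-1}\lambda-\lambda)(\wt b)\big)^{\pm x(c)}.
\]
As $z$ is central, $w^{-1}\lambda-\lambda=w^{-1}\rho^\vee-\rho^\vee$. By Lemma \ref{l:b}, the right side is $(-1)^{x(c)}=(-1)^{\eta\cdot x}$. \qed


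\section{Comparison of the two actions}

We now prove the main theorem and record its consequences.

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main proof}

\sss{Part (1)}
If $\lambda$ is a twisting element, then $\lambda(\omega)$ is a Whittaker datum for the universal curve over $\frM_g$. Apply Theorem \ref{th:family} to this family, and restrict to the object $\cT$ and its automorphism group. The result is a $\Mod(X)$-equivariant Langlands equivalence.

\sss{Part (2)}
Assume that $G$ has no twisting element. Suppose that $\LL$ is a Langlands equivalence with $\LL\circ\phi\simeq\phi\circ\LL$ for every $\phi$. Then the object $\cF=\LL^{-1}(\cO)$ satisfies $\phi\cF\simeq\cF$. Fix a spin structure $\kappa$. The object $\cM=\LL_\kappa(\cF)$ is invertible by Lemma \ref{l:invertible}, and Proposition \ref{p:formula} gives
\[
\cM\simeq\cL_{\eta(\phi)}\ot\phi\cM.
\]
By \eqref{eq:m} and Proposition \ref{p:sign}, we obtain
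\begin{equation}\label{eq:cobound}
m_{\cM}(x)=(-1)^{\eta(\phi)\cdot x}\,m_{\cM}(\phi^{-1}x).
\end{equation}

Recall from \cite{At,Mu} the quadratic form $q_\kappa(x)=h^0(\kappa\ot x)+h^0(\kappa)$ on $H^1(X,\ZZ/2)$, with values in $\ZZ/2$. It is constant in families, and it satisfies
\[
q_\kappa(x+y)=q_\kappa(x)+q_\kappa(y)+x\cdot y,\qquad
q_{\kappa\ot\eta}(x)=q_\kappa(x)+\eta\cdot x.
\]
In particular, $q_\kappa(\phi^{-1}x)=q_{\phi\kappa}(x)=q_\kappa(x)+\eta(\phi)\cdot x$. So \eqref{eq:cobound} says that the function
\[
n(x)=(-1)^{q_\kappa(x)}\,m_{\cM}(x)
\]
on $H^1(X,\ZZ)$ is invariant under $\Mod(X)$. By Lemma \ref{l:character},
\[
n(x+y)=(-1)^{x\cdot y}\,n(x)\,n(y).
\]
The group $\Mod(X)$ surjects onto $Sp_{2g}(\ZZ)$, which is transitive on primitive vectors. Hence $n$ takes a single value $a\in\CC^\times$ on them. Take a symplectic basis $x_1,y_1,\dots,x_g,y_g$. Since $g\ge2$, we may evaluate at $x_1+x_2$, which gives $a=a^2$. Evaluating at $x_1+y_1$ gives $a=-a^2$. This is a contradiction. \qed

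\begin{remark}
When there is no twisting element, Propositions \ref{p:formula} and \ref{p:sign} show that $\LL_\kappa$ commutes with $\phi$ if and only if $\phi$ fixes $\kappa$. For $G=SL_2$, no other normalization does better. In that case $b^2=1$, so $m_{\cM}$ takes values in $\{\pm1\}$, and $n=(-1)^{q_{\kappa'}}$ for some spin structure $\kappa'$. Thus the mapping classes commuting with any given Langlands equivalence fix a common spin structure.
\end{remark}

\sss{Variant: twisted bundles}
For any $G$, the full symmetry is restored by changing the automorphic side. In the notation of \S\ref{sss:tilde}, consider the stack of $\wt G$-bundles together with an isomorphism between their image under $d$ and $\omega$. It is defined over $\frM_g$. It carries Hecke functors for $G^\vee$ and the Whittaker functional of $\lambda(\omega)$. Locally on $\frM_g$, translation by $z(\kappa)$ identifies it with $\Bun_G$, and identifies this functional with that of $\kappa$. The proof of Theorem \ref{th:family} therefore applies. It gives a $\Mod(X)$-equivariant equivalence between nilpotent sheaves on this stack and $\cB(X)$.

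\subsection{Consequences}\label{ss:cons}
For a $G^\vee$-local system $\sigma$ on $X$, let $\delta_\sigma\in\cQ(X)$ be the pushforward of $\CC$ along the point $\sigma$. The normalized Hecke eigensheaf of $\sigma$ is $\delta_\sigma\star\LL_{\cE}^{-1}(\cO)$.

\begin{cor}
\leavevmode
\begin{enumerate}
\item Let $\frX\to S$ have a Whittaker datum, let $U\in\cU_S$, and let $\sigma$ be a $G^\vee$-local system on $\frX_U$. There is an object of $\cA(U)$ whose restriction to each $s\in U$ is the normalized Hecke eigensheaf of $\sigma|_{\frX_s}$.
\item If $G$ has a twisting element, the category of sheaves with singular support in $\wt\cN$ on the universal moduli of $G$-bundles over $\frM_g$ is equivalent to $\cB(X)^{\Mod(X)}$.
\item If $g\ge3$ and $G$ is not a torus, no nontrivial mapping class acts on $\cA(X)$ by a functor isomorphic to the identity.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $\delta_\sigma\star\LL_U^{-1}(\cO)$ and apply Theorem \ref{th:family}. For (2), descent along $\cT\to\frM_g$ identifies the category in question with $\cA(\cT)^{\Mod(X)}$, and we apply Theorem \ref{th:main}(1).

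For (3), suppose that $\phi$ acts trivially. By Proposition \ref{p:formula}, the functor $\cL_{\eta(\phi)}\ot\phi(-)$ is isomorphic to the identity of $\cB(X)$. Looking at endomorphisms of $\cO$, we see that $\phi$ fixes every function on $\Loc(X)$. Given a hyperbolic metric on the surface, lift its holonomy to $SL_2(\RR)$ and compose with a principal homomorphism $SL_2\to G^\vee$. The trace of a loop in the adjoint representation is a strictly increasing function of its geodesic length. Hence $\phi$ preserves the marked length spectrum of every hyperbolic metric, and so acts trivially on $\cT$. For $g\ge3$ this forces $\phi=1$.
\end{proof}


\end{document}
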